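# A short proof of the Hu–Tang theorem on obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the existence, uniqueness and representation theorem of Hu and Tang under their original hypotheses. We replace penalization by Lipschitz BSDEs whose solutions never leave the domain and whose generators have uniform linear growth there. No penalty estimate is then needed. Uniqueness follows from a direct estimate of the largest component of the difference of two solutions.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration $(\mathcal F_t)$. Let $S^2$ be the space of adapted càdlàg processes with $E\sup_t|Y(t)|^2<\infty$. Let $M^2$ be the Hilbert space of progressively measurable processes with $\|Z\|^2=E\int_0^T|Z|^2dt<\infty$. The *modes* $i,j,l$ range over $\{1,\dots,m\}$, where $m\ge2$. We often omit the time argument.

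The data are progressively measurable generators $\psi_i(t,y,z)$, with $(y,z)\in\mathbb R\times\mathbb R^d$, and costs $k(i,j)\ge0$. The hypotheses are those of [HT].

* **(L)** Each $\psi_i(\cdot,0,0)$ is in $M^2$, and $|\psi_i(t,y,z)-\psi_i(t,y',z')|\le L(|y-y'|+|z-z'|)$.
* **(T)** $k(i,l)\le k(i,j)+k(j,l)$ for all $i,j,l$.
* **(T′)** (T) holds, with strict inequality whenever $i\ne j$ and $j\ne l$.

For $y\in\mathbb R^m$, define the *gaps*
$$g_{ij}(y)=y_j+k(i,j)-y_i\quad(j\ne i),\qquad g_{ii}(y)=0,\qquad \gamma_i(y)=\min_{j\ne i}g_{ij}(y),$$
and the domain $\bar Q=\{y: g_{ij}(y)\ge0\text{ for all }i,j\}$. Call mode $i$ *free at $y$* if $\gamma_i(y)>0$.

A *solution* is a triple $(Y,Z,K)\in S^2\times M^2\times S^2$, with $Y$ and $K$ continuous, $K(0)=0$ and each $K_i$ nondecreasing, such that for all $i$ and $t$,
$$Y_i(t)=\xi_i+\int_t^T\psi_i(s,Y_i,Z_i)\,ds-\int_t^TdK_i-\int_t^TZ_i\,dW, \tag{1}$$
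$$Y(t)\in\bar Q,\qquad \int_0^T\gamma_i(Y)\,dK_i=0. \tag{2}$$
The last condition says that $dK_i$ does not charge the times at which $i$ is free.

**Theorem** ([HT], Theorems 2.1 and 3.1). *Assume (L), and let $\xi\in L^2(\mathcal F_T)$ take values in $\bar Q$.*

*(a) Under (T), a solution exists.*

*(b) Under (T′), it is unique.*

*(c) Under (T′), $Y_i(t)$ is the value of the optimal switching problem started from mode $i$ at time $t$. It is optimal to switch whenever the current mode is not free.*

Part (c) is stated precisely in Section 6.

## 2. Previous proofs and what is new

I know two routes to existence for generators that depend on $z$.

**Penalization.** Hu and Tang [HT] add $-n\sum_j g_{ij}(y)^-$ to the generator. Their approximations can leave $\bar Q$, and the main work is to bound the penalty in $M^2$ uniformly in $n$, jointly with $(Y^n,Z^n)$. This is their Lemma 2.1, whose proof they call "quite lengthy and delicate". They also use the Hu–Peng comparison theorem, uniform convergence of $(Y^n,K^n)$, and a convergence lemma for Stieltjes integrals. Chassagneux and Richou [CR] develop penalization for more general directions of reflection.

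**Iteration.** Hamadène and Zhang [HZ] treat more general systems by iterating scalar reflected BSDEs. They use Peng's monotone limit theorem, and must then prove minimality and exclude jumps of the limit. This uses a condition forbidding loops of zero cost, which (T) allows. Djehiche, Hamadène and Popier [DHP] iterate Snell envelopes when the generators do not depend on $(y,z)$. Chassagneux, Elie and Kharroubi [CEK] build on these existence results to allow general coupling in $y$.

In [HT], [HZ] and [CEK], uniqueness rests on switching strategies.

**What is new.** The contribution is the proof, chiefly the approximating generator
$$\boxed{\,f_i^n(t,y,z)=\min_{1\le j\le m}\big\{\psi_j(t,y_j,z)+n\,g_{ij}(y)\big\},\qquad y\in\mathbb R^m,\ z\in\mathbb R^d.\,} \tag{3}$$
Mode $i$ may borrow the generator of mode $j$ at a price of $n$ times the gap. This has three consequences.

1. The triangle inequality keeps every approximation inside $\bar Q$.
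2. On $\bar Q$, the generator lies between $\min_j\psi_j$ and $\psi_i$, so there is no singular term to estimate.
3. A weak limit in a two-sided bound gives $K$, its continuity and its minimality together.

The proof therefore needs neither the penalty estimate of the first route nor the theory of reflected BSDEs behind the second. The proof of (b) uses no switching strategies.

**Borrowed ideas.** Formula (3) is inspired by the inf-convolution method of Lepeltier and San Martín [LS], whose convergence argument appears in Step 3. It is also akin to the bounded penalization of Lewy and Stampacchia for obstacle problems. Choosing a free maximizing mode, as in Section 5, is familiar from comparison proofs for viscosity solutions of switching systems [IK]. Section 6 is a shortened form of the verification argument of [HT]. References are from memory, and the claim of novelty is to the best of my knowledge.

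## 3. Preliminaries

Apart from textbook analysis and stochastic calculus, we use only the following result.

**Pardoux–Peng theorem** [PP]. *Let $\eta\in L^2(\mathcal F_T)$ be a random vector. Let $f$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $f(\cdot,0,0)\in M^2$. Then $Y(t)=\eta+\int_t^Tf(s,Y,Z)\,ds-\int_t^TZ\,dW$ has a unique solution in $S^2\times M^2$.*

Integrals $\int XV\,dW$ with $X\in S^2$ and $V\in M^2$ are martingales, by the Burkholder–Davis–Gundy inequality. We use this whenever we take expectations.

The next lemma is the usual comparison argument. Here $X^+$ denotes the vector of positive parts.

**Lemma.** *On an interval $[t_0,T]$, let $X=(X_1,\dots,X_q)\in S^2$ satisfy*
$$dX_r=-b_r\,dt+dB_r+V_r\,dW,\qquad X_r(T)\le0,$$
*where $b_r,V_r\in M^2$ and $B_r$ is adapted, càdlàg and nondecreasing. Suppose that, for a constant $C$ and every $r$,*
$$b_r\le C(|X^+|+|V_r|)\quad\text{a.e. on }\{X_r>0\}.$$
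*Then $X_r\le0$ for every $r$.*

*Proof.* Apply Itô's formula to $(X_r^+)^2$. The contribution of $B_r$, including its jumps, is nonnegative because $x\mapsto(x^+)^2$ is nondecreasing. Hence
$$E\,X_r^+(t)^2\le E\int_t^T\mathbf 1_{\{X_r>0\}}\big(2X_rb_r-|V_r|^2\big)\,ds\le(2C+C^2)\int_t^TE|X^+(s)|^2ds.$$
Sum over $r$ and apply Gronwall's lemma. ∎

Finally, (T) gives
$$g_{il}\le g_{ij}+g_{jl}\quad\text{on }\mathbb R^m,\text{ for all }i,j,l. \tag{4}$$
For distinct indices this is (T). For $j\in\{i,l\}$ it is an equality. For $i=l\ne j$ it reads $0\le k(i,j)+k(j,i)$.

## 4. Existence

The generator (3) is Lipschitz in $(y,z)$, with constant $L$ in $z$, and $f^n_i(\cdot,0,0)\in M^2$. So for each integer $n\ge L$ there is $(Y^n,Z^n)\in S^2\times M^2$ with
$$Y^n(t)=\xi+\int_t^TF^n\,ds-\int_t^TZ^n\,dW,\qquad F_i^n:=f_i^n(Y^n,Z_i^n).$$

**Step 1: $Y^n$ stays in $\bar Q$.** Add $\psi_l(y_l,z)$ to $n$ times (4) and minimize over $l$. This gives
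$$f_i^n(y,z)\le f_j^n(y,z)+n\,g_{ij}(y).$$
Fix $i\ne j$, and put $X=-g_{ij}(Y^n)$ and $V=Z_i^n-Z_j^n$. Then $X(T)\le0$ and $dX=-b\,dt+V\,dW$, where
$$b=F_i^n-F_j^n\le-nX+L|V|.$$
The Lemma gives $X\le0$, so $Y^n\in\bar Q$.

On $\bar Q$ the gaps are nonnegative, so $f_i^p$ is nondecreasing in $p$. Taking $j=i$ in (3) bounds it by $\psi_i$. Thus, for $0\le p\le n$,
$$\min_j\psi_j(Y_j^n,Z_i^n)\ \le\ f_i^p(Y^n,Z_i^n)\ \le\ F_i^n\ \le\ \psi_i(Y_i^n,Z_i^n). \tag{5}$$

**Step 2: $Y^n$ increases with $n$.** Put $X=Y^n-Y^{n+1}$ and $V=Z^n-Z^{n+1}$. By (5), $F_i^{n+1}\ge f_i^n(Y^{n+1},Z_i^{n+1})$. A difference of minima is at most the maximum of the differences, so
$$F_i^n-F_i^{n+1}\le\max_j\big\{L|X_j|+L|V_i|+n(X_j-X_i)\big\}.$$
Since $n\ge L$, the right side is at most $2n|X^+|+L|V_i|$ on $\{X_i>0\}$. The Lemma gives $Y_i^n\le Y_i^{n+1}$ for all $i$.

**Step 3: convergence.** By (5) and (L),
$$|F^n|\le h+C(|Y^n|+|Z^n|),$$
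where $h=\sqrt m\max_j|\psi_j(\cdot,0,0)|\in M^2$ and $C=\sqrt m\,L$ do not depend on $n$. With $\beta=2+2C+2C^2$, this gives
$$2\,Y^n\cdot F^n\le h^2+(\beta-1)|Y^n|^2+\tfrac12|Z^n|^2.$$
Itô's formula for $e^{\beta t}|Y^n|^2$ then yields
$$\|Y^n\|^2+\tfrac12\|Z^n\|^2\le e^{\beta T}\big(E|\xi|^2+\|h\|^2\big).$$
So $Y^n$, $Z^n$ and $F^n$ are bounded in $M^2$. Being monotone, $Y^n$ converges in $M^2$. Itô's formula for $|Y^n-Y^p|^2$ gives
$$\|Z^n-Z^p\|^2\le2\,\|Y^n-Y^p\|\,\|F^n-F^p\|\longrightarrow0\qquad(n,p\to\infty),$$
so $Z^n$ converges in $M^2$ to some $Z$.

Pass to a subsequence along which $F^n$ converges weakly in $M^2$ to some $F$. Define the continuous process
$$Y(t)=\xi+\int_t^TF\,ds-\int_t^TZ\,dW. \tag{6}$$
Bounded linear maps preserve weak convergence. Hence $Y^n(t)\to Y(t)$ weakly in $L^2(P)$ for each $t$, so $Y$ is adapted. Likewise $Y^n\to Y$ weakly in $L^2(dt\otimes P)$, so $Y$ is the strong limit of $Y^n$ found above. Doob's inequality gives $Y\in S^2$. Since $\bar Q$ is closed and $Y$ is continuous, almost surely $Y(t)\in\bar Q$ for all $t$.

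**Step 4: the reflection.** Fix $p$ and let $n\to\infty$ in the last two inequalities of (5). The terms on either side of $F_i^n$ converge in $M^2$ by the Lipschitz property, and weak limits preserve inequalities. So, $dt\otimes P$-a.e.,
$$f_i^p(Y,Z_i)\le F_i\le\psi_i(Y_i,Z_i)\qquad\text{for all }p\in\mathbb N. \tag{7}$$
Set
$$K_i(t)=\int_0^t\big(\psi_i(Y_i,Z_i)-F_i\big)\,ds.$$
This process is continuous, nondecreasing and in $S^2$, and (6) becomes (1).

At any $(t,\omega)$ where $i$ is free at $Y(t)$, all gaps $g_{ij}(Y(t))$ with $j\ne i$ are positive. By (3), $f_i^p(Y,Z_i)=\psi_i(Y_i,Z_i)$ there for large $p$. By (7), the density of $K_i$ therefore vanishes a.e. on the set where $i$ is free. This proves (2), and hence part (a). ∎

## 5. Uniqueness

Assume (T′), and let
$$\delta=\min\{k(i,j)+k(j,l)-k(i,l): i\ne j,\ j\ne l\}>0.$$
For such indices, $g_{ij}+g_{jl}\ge g_{il}+\delta$. (When $l=i$, use $k(i,i)\ge0$.) Consequently,
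$$y\in\bar Q,\quad j\ne i,\quad g_{ij}(y)=0\qquad\Longrightarrow\qquad\gamma_j(y)\ge\delta. \tag{8}$$

Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions. Put $\Delta_i=Y_i-Y_i'$ and $D=\max_i\Delta_i$.

*The maximum is always attained at a mode that is free at $Y'$.* Indeed, suppose a maximizer $i$ is not free, so that $g_{ij}(Y')=0$ for some $j\ne i$. Then $j$ is free by (8). It is also a maximizer, because
$$\Delta_j-\Delta_i=g_{ij}(Y)-g_{ij}(Y')\ge0.$$
Let $I(t)$ be the smallest free maximizer. It is a Borel function of $(Y(t),Y'(t))$, so it is predictable. By (2), $\mathbf 1_{\{I=i\}}\,dK_i'=0$.

By Tanaka's formula, $R_i=D-\Delta_i$ is a continuous semimartingale. Since $R_i=R_i^+$, the same formula shows that $\int\mathbf 1_{\{R_i=0\}}\,dR_i$ is half the local time of $R_i$ at $0$, and so is nondecreasing. As $\{I=i\}\subset\{R_i=0\}$, the process
$$B=\sum_i\int_0^\cdot\mathbf 1_{\{I=i\}}\,(dR_i+dK_i)$$
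is nondecreasing too. Writing $dD=\sum_i\mathbf 1_{\{I=i\}}(d\Delta_i+dR_i)$, we obtain
$$dD=-\big(\psi_I(Y_I,Z_I)-\psi_I(Y_I',Z_I')\big)\,dt+dB+(Z_I-Z_I')\,dW,\qquad D(T)=0.$$
The difference of generators is at most $L(|D|+|Z_I-Z_I'|)$, so the Lemma gives $D\le0$.

By symmetry, $Y=Y'$. The martingale parts then agree, so $Z=Z'$, and (1) gives $K=K'$. This proves (b). ∎

## 6. The switching representation

A *strategy* $a$ from $(t,i)$ consists of stopping times $t=\theta_0\le\theta_1\le\dots\le T$ and $\mathcal F_{\theta_r}$-measurable modes $\alpha_r$, with $\alpha_0=i$, such that $N=\min\{r\ge1:\theta_r=T\}$ is a.s. finite. Put $a(s)=\alpha_r$ on $[\theta_r,\theta_{r+1})$ and $a(T)=\alpha_{N-1}$. The accumulated switching cost is
$$A(s)=\sum_{1\le r<N}k(\alpha_{r-1},\alpha_r)\,\mathbf 1_{\{\theta_r\le s\}}.$$

The strategy is *admissible* if $A(T)\in L^2$. In that case the Pardoux–Peng theorem, applied to $U+A$, gives a unique $(U,V)\in S^2\times M^2$ with
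$$U(s)=\xi_{a(T)}+A(T)-A(s)+\int_s^T\psi_{a(u)}(u,U,V)\,du-\int_s^TV\,dW,\qquad s\in[t,T]. \tag{9}$$
The total cost is $J(a)=U(t)+A(t)$.

This makes explicit two conventions needed in [HT]. Square integrability of $A(T)$ ensures that (9) is solvable in $S^2\times M^2$. The term $A(t)$ charges for switches made at the initial time, and vanishes if there are none.

Given a solution $(Y,Z,K)$, define $a^*$ by $\theta_0=t$, $\alpha_0=i$ and
$$\theta_{r+1}=\inf\{s\ge\theta_r:\gamma_{\alpha_r}(Y(s))=0\}\wedge T.$$
On $\{\theta_{r+1}<T\}$, let $\alpha_{r+1}$ be any $\mathcal F_{\theta_{r+1}}$-measurable choice of $j\ne\alpha_r$ with $g_{\alpha_rj}(Y(\theta_{r+1}))=0$, for example the smallest. Otherwise put $\alpha_{r+1}=\alpha_r$.

**Precise form of (c).** *Under (T′), $Y_i(t)\le J(a)$ for every admissible $a$. The strategy $a^*$ is admissible and $Y_i(t)=J(a^*)$. In particular,*
$$Y_i(t)=\operatorname*{ess\,inf}_aJ(a).$$

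*Proof.* For any strategy, put $\hat Y(s)=Y_{a(s)}(s)$ and $\hat Z(s)=Z_{a(s)}(s)$. These belong to $S^2$ and $M^2$, being dominated by $|Y|$ and $|Z|$. Summing (1) between switching times gives
$$\hat Y(s)+A(s)=Y_i(t)-\int_t^s\psi_{a(u)}(u,\hat Y,\hat Z)\,du+\int_t^s\hat Z\,dW+B(s), \tag{10}$$
where
$$B(s)=\sum_j\int_t^s\mathbf 1_{\{a=j\}}\,dK_j+\sum_{1\le r<N}\big[Y_{\alpha_r}(\theta_r)+k(\alpha_{r-1},\alpha_r)-Y_{\alpha_{r-1}}(\theta_r)\big]\mathbf 1_{\{\theta_r\le s\}}.$$
Since $Y\in\bar Q$ and $k\ge0$, the process $B$ is nonnegative and nondecreasing. If $a$ is admissible, then (9), (10) and (L) show that the Lemma applies to $\hat Y-U$. Hence
$$Y_i(t)\le\hat Y(t)+A(t)\le U(t)+A(t)=J(a).$$

Now consider $a^*$. If $r\ge1$ and $\theta_{r+1}<T$, then by (8), $\gamma_{\alpha_r}(Y)$ falls from at least $\delta$ at time $\theta_r$ to $0$ at time $\theta_{r+1}$. The finitely many paths $\gamma_j(Y)$ are uniformly continuous, so this happens only finitely often. Thus $N<\infty$ a.s.

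The mode $\alpha_r$ is free on $[\theta_r,\theta_{r+1})$, and every switch occurs at a zero gap. So $B\equiv0$. Equation (10) at $s=T$ now shows that $A(T)\in L^2$, so $a^*$ is admissible. Equation (10) also shows that $(\hat Y,\hat Z)$ solves (9). Therefore $J(a^*)=\hat Y(t)+A(t)=Y_i(t)$. ∎
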